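\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=145mm,height=225mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Interpolation inequalities involving products of\\ low- and high-order derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marbach bounded the $j$-th derivative of a function using a higher derivative and a pointwise product of derivatives of order at most $j$. We allow factors of order larger than $j$. If the largest order is $j+1$, or if the orders take two values, we find the exact condition on these orders, under an explicit restriction on the exponents which cannot be dropped. We also decide, for every Lebesgue exponent, whether the product alone controls the derivative of mean order, when the orders take two values or are pairwise distinct. In particular, this settles an open problem of Marbach for all products of at most three factors.
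\end{abstract}

\section{Introduction}

Functions are real-valued, and $X\lesssim Y$ means $X\le CY$ with $C$ independent of the function being estimated. Given integers $0\le k_1\le\dots\le k_\kappa$ and a function $u$, we write
\[
\bar k:=\frac{k_1+\dots+k_\kappa}{\kappa},\qquad K:=k_\kappa,\qquad v:=D^{k_1}u\cdots D^{k_\kappa}u .
\]
We denote by $b$ the number of factors of order $K$, and set $a:=\kappa-b$.

\subsection{Marbach's inequality}

Let $q,r\in[1,\infty]$ and let $j,m$ be integers with $\bar k\le j<m$. We call $(p,\theta)$ \emph{admissible} if $p\in[1,\infty]$ and
\begin{equation}\label{eq:adm}
\theta^*:=\frac{j-\bar k}{m-\bar k}\le\theta\le1,\qquad
j-\frac1p=\theta\Big(m-\frac1r\Big)+(1-\theta)\Big(\bar k-\frac1{q\kappa}\Big).
\end{equation}
The following result is \cite[Theorem 2]{Mar}. Its case $\kappa=1$ is the Gagliardo--Nirenberg inequality \cite{Gag,Nir}.

\begin{theorem}[Marbach]\label{thm:old}
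If $k_\kappa\le j$ and $(p,\theta)$ is admissible, then, for $u\in C_c^\infty(\R)$,
\begin{equation}\label{eq:main}
\|D^ju\|_{L^p}\lesssim\|D^mu\|_{L^r}^\theta\,\|D^{k_1}u\cdots D^{k_\kappa}u\|_{L^q}^{(1-\theta)/\kappa}.
\end{equation}
\end{theorem}

This estimate is used in control theory \cite{BM}. In \cite[Section 5.4]{Mar}, Marbach asks to what extent $k_\kappa\le j$ can be weakened to $\bar k\le j$. His Open problem 5.1 is the extreme case: determine when
\begin{equation}\label{eq:coer}
\|u\|_{\dot W^{\bar k,q\kappa}}\lesssim\|D^{k_1}u\cdots D^{k_\kappa}u\|_{L^q}^{1/\kappa}\qquad\text{for } u\in C_c^\infty(\R).
\end{equation}
The left-hand side is $\|D^{\bar k}u\|_{L^{q\kappa}}$ if $\bar k\in\N$. Otherwise we take it to be the Slobodeckij semi-norm of $D^{\lfloor\bar k\rfloor}u$, or its H\"older semi-norm if $q=\infty$.

In \cite{Mar}, estimate \eqref{eq:coer} is proved for $uu'$, $uu''$ and $uu'u''$ with $q=2$, and disproved in three cases. For $uu''$, it is classical for all finite $q$ (see \cite{KP}). For $u^a(u')^b$, it is closely related to the superposition theorem of \cite{Mir}. Bernis' inequalities \cite{Ber} give estimates of a similar kind at order three, for positive functions.

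\subsection{Statement of the main results}

\begin{theorem}\label{thm:main}
Let $q\in(1,\infty)$, $r\in[1,\infty]$ and $\bar k\le j<k_\kappa<m$.
\begin{enumerate}
\item[(i)] Assume that $k_\kappa=j+1$, or that the $k_i$ take two values and $k_1+k_\kappa\le2j$. If
\begin{equation}\label{eq:side}
q\Big(m-k_\kappa+1-\frac1r\Big)>m-j,
\end{equation}
then \eqref{eq:main} holds for every admissible $(p,\theta)$.
\item[(ii)] For any orders with $k_1+k_\kappa>2j$, estimate \eqref{eq:main} fails for every admissible $(p,\theta)$ with $p<\infty$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:side} holds whenever $m$ is large. For $k_\kappa=j+1$, it always holds if $q>2$ or $r=\infty$.

\begin{remark}[Sharpness]\label{rk:sharp}
If $\kappa=2$, $k_1+k_2=2j-1$ and the inequality in \eqref{eq:side} is strictly reversed, then \eqref{eq:main} fails at $\theta=\theta^*$ (see Section \ref{sec:neg}). Moreover, three values cannot be allowed when $k_\kappa=j+2$: by Theorem \ref{thm:coer} below, \eqref{eq:main} fails for $uu''u''''$ with $j=2$ and $\theta=0$.
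\end{remark}

We turn to \eqref{eq:coer}. It is trivial if all orders are equal, and one can always assume $k_1=0$ (see Section \ref{sec:red}). Given integers $j,N$ and a map $d:\{1,\dots,N\}\to\N$, consider the condition
\begin{equation}\label{eq:C}\tag{C}
\sum_i\big(d(t_i)-t_i\big)\ge j-N\quad\text{for all finite families } t_i\in\{1,\dots,N\}\text{ with }\sum_it_i>N .
\end{equation}
It is vacuously true for $N=0$.

\begin{theorem}\label{thm:coer}
Let $q\in[1,\infty]$, $k_1=0<K$ and $\sigma:=\bar k-\frac1{q\kappa}$. If $\sigma\in\N$, then \eqref{eq:coer} fails. Assume that $\sigma\notin\N$, and set $j:=\lceil\bar k\rceil$ and $N:=K-j$.
\begin{enumerate}
\item[(i)] For $v=u^a(D^Ku)^b$, estimate \eqref{eq:coer} holds if and only if \eqref{eq:C} holds, where $d(t):=\lceil(bt-1)/a\rceil$ if $q=1<b$, and $d(t):=\lceil bt/a\rceil$ otherwise.
\item[(ii)] For pairwise distinct orders, \eqref{eq:coer} holds if and only if $v$ is $uu'$, $uu'u''$, or $uD^{2n}u$ for some $n\ge1$.
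\end{enumerate}
\end{theorem}

The method also gives a sufficient condition for arbitrary products, and the estimates extend to several variables.

\begin{proposition}[Arbitrary products]\label{prop:any}
Let $q\in[1,\infty)$ and $\bar k\le j<K<m$. Assume that, for some $i$, with $\tilde k:=\frac i\kappa k_i+(1-\frac i\kappa)K$,
\begin{equation}\label{eq:any}
k_i+K\le2j,\qquad (m-j)\Big(j-\tilde k-\frac1{q\kappa}\Big)\ge(j-\bar k)\Big(K-j+\frac1r\Big).
\end{equation}
Then \eqref{eq:main} holds for every admissible $(p,\theta)$. This applies for large $m$ if $q\kappa>2$ and $k_{\lceil\kappa/2\rceil}+K<2j$.
\end{proposition}

\begin{corollary}[Higher dimensions]\label{cor:dim}
Let $q<\infty$, and make the assumptions of Theorem \ref{thm:old}, Theorem \ref{thm:main}(i) or Proposition \ref{prop:any} on $k_i,j,m,q,r$. Let $p\in[1,\infty)$ and $\theta\in[\theta^*,1]$ satisfy $j-\frac np=\theta(m-\frac nr)+(1-\theta)(\bar k-\frac n{q\kappa})$. Then, for $u\in C_c^\infty(\R^n)$,
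\[
\|\nabla^ju\|_{L^p}\lesssim\|\nabla^mu\|_{L^r}^\theta\,\big\||\nabla^{k_1}u|\cdots|\nabla^{k_\kappa}u|\big\|_{L^q}^{(1-\theta)/\kappa}.
\]
\end{corollary}

The new difficulty is that $v$ vanishes on polynomials of degree less than $K$, while $D^ju$ need not. Hence the local additive estimate of \cite{Mar} is false. Such polynomials can even be glued together, at zeros of the other factors, while keeping $v$ small. Condition \eqref{eq:C} says that no gluing of this kind produces a nonzero compactly supported $j$-th derivative.

We keep from \cite{Nir,Mar} the use of intervals on which two norms balance, and from \cite{Mar} the comparison with polynomials. For $K=j+1$, we use dyadic level sets of $D^ju$, as is done for classical inequalities in \cite{LRS,HSS}. For two orders, a compactness argument produces a spline. We rule it out by the Budan--Fourier theorem if $k_1+K<2j$, and by Shadrin's theorem on spline projectors \cite{Sha} if $k_1+K=2j$.

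\subsection{Some examples}

\begin{corollary}
Let $n\ge1$ and $1\le q<\infty$. For $u\in C_c^\infty(\R)$,
\[
\int_\R|D^nu|^{2q}\lesssim\int_\R|u\,D^{2n}u|^q .
\]
Hence, if $\kappa=2$, $k_2-k_1$ is even and $q<\infty$, Theorem \ref{thm:old} holds for all $\bar k\le j<m$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:coer}(i), with $j=N=n$ and $d(t)=t$. Then apply the Gagliardo--Nirenberg inequality to $D^{\bar k}u$.
\end{proof}

\begin{corollary}
Let $1<q<\infty$. For $v=u^a(D^Ku)^b$ with $\bar k\in\N$, estimate \eqref{eq:coer} holds if and only if $b\ge a$. For $v=u(D^Ku)^2$, it fails exactly when $K\in\{5,8,11,\dots\}$.
\end{corollary}

\begin{proof}
In the first case $b/a=j/N$. If $b\ge a$, then $d(t)-t\ge t(j-N)/N$, which gives \eqref{eq:C}. If $b<a$, the family $(N,N)$ violates \eqref{eq:C}. In the second case $d(t)=2t$ and $j=\lceil2K/3\rceil$, so \eqref{eq:C} means that $N=0$ or $3j\le2K+1$.
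\end{proof}

\section{Proof of the interpolation estimates}

For a compact interval $I$ and a point or finite set $Z$, we write
\[
U_k(I):=|I|^k\|D^ku\|_{L^\infty(I)},\qquad\delta(I,Z):=|I|+\operatorname{dist}(I,Z).
\]

\subsection{Two reductions}\label{sec:red}

Subtracting $k_1$ from all orders of differentiation does not affect the validity of \eqref{eq:main} or \eqref{eq:coer}. In one direction, apply the shifted estimate to $D^{k_1}u$. In the other, given $h\in C_c^\infty(\R)$, note that $\sum_i(-1)^i\binom{k_1}ih(\cdot-iL)$ is the $k_1$-th derivative of a test function, and let $L\to\infty$.

It suffices to prove \eqref{eq:main} for the admissible pair $(p^*,\theta^*)$. The other pairs follow from the classical inequality
\begin{equation}\label{eq:GN}
\|D^ju\|_{L^p}\lesssim\|D^mu\|_{L^r}^\vartheta\|D^ju\|_{L^{p^*}}^{1-\vartheta},\qquad\theta=\theta^*+(1-\theta^*)\vartheta .
\end{equation}

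\subsection{Partition argument}

The first lemma uses the classical idea of weighted Fekete points.

\begin{lemma}\label{lem:low}
Let $h\in C^d(I)$ satisfy $|D^dh|\ge\lambda$ on a compact interval $I$. There exist $z_1,\dots,z_d\in I$ such that $|h(x)|\gtrsim\lambda\prod_i|x-z_i|$ on $I$. Consequently, $\|h\|_{L^\infty(I')}\gtrsim\lambda\prod_i\delta(I',z_i)$ for every interval $I'\subset I$.
\end{lemma}

\begin{proof}
Let $H:=|h|+\varepsilon$, and let $(z_i)\in I^d$ maximize $\prod_{i<l}|z_i-z_l|/\prod_iH(z_i)$. For $z_0:=x$ distinct from these points, the mean value theorem for divided differences gives
\[
\frac\lambda{d!}\le\sum_{i=0}^d\frac{H(z_i)}{\prod_{l\ne i}|z_i-z_l|}.
\]
By maximality, the term $i=0$ is the largest. Let $\varepsilon\to0$ along a sequence for which the points converge. For the last claim, choose $x\in I'$ at distance at least $|I'|/(2d+2)$ from every $z_i$.
\end{proof}

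\begin{lemma}\label{lem:part}
Let $n\ge1$ and $s\in[1,\infty]$. There exists $\epsilon_0\in(0,1)$ such that the following holds for $h\in C_c^\infty(\R)$.
\begin{enumerate}
\item[(i)] If $|J|^{n-1/s}\|D^nh\|_{L^s(J)}\le\epsilon_0\|h\|_{L^\infty(J)}$ on an interval $J$, then
\begin{equation}\label{eq:jet}
\max_{l<n}|J|^l\|D^lh\|_{L^\infty(J)}\lesssim\|h\|_{L^\infty(J)}\lesssim\max_{l<n}|J|^l\min_J|D^lh| .
\end{equation}
\item[(ii)] Let $0<\epsilon\le\epsilon_0$. Each component of the open set $\{(h,\dots,D^{n-1}h)\ne0\}$ is a union of consecutive compact intervals $J$, indexed by $\Z$, on which
\[
|J|^{n-1/s}\|D^nh\|_{L^s(J)}=\epsilon\|h\|_{L^\infty(J)}>0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), scale to $J=[0,1]$ and $\|h\|_{L^\infty(J)}=1$. Then $h$ is within $O(\epsilon_0)$, in $C^{n-1}(J)$, of its Taylor polynomial $P$ of degree less than $n$. The map $P\mapsto\max_l\min_J|D^lP|$ is continuous, homogeneous, and positive for $P\ne0$. Hence \eqref{eq:jet} holds if $\epsilon_0$ is small.

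For (ii), start at a point of the component and move in either direction. On short intervals, locally uniformly in the component, the left-hand side is $O(|J|^n)$ and the right-hand side is at least $c|J|^{n-1}$. On an interval reaching an end of the component, the left-hand side is at least $\|h\|_{L^\infty(J)}$, by Taylor's formula. So equality occurs in between, and we iterate. The endpoints obtained cannot accumulate inside the component.
\end{proof}

We call a countable family $\cI$ of non-overlapping compact intervals \emph{adapted} to $u$ if it covers $\{D^Ku\ne0\}$ up to a null set and
\begin{equation}\label{eq:mono}
U_l(I')\lesssim U_k(I')\quad\text{for } 0\le k\le l\le K\text{ and all intervals } I'\subset I\in\cI .
\end{equation}

\begin{lemma}\label{lem:disc}
Let $K<m$, $q,r\in[1,\infty]$, $\theta\in[0,1]$ and
\[
\sigma:=\theta\Big(m-\frac1r\Big)+(1-\theta)\Big(\bar k-\frac1{q\kappa}\Big),\qquad\frac1\tau:=\frac\theta r+\frac{1-\theta}{q\kappa}.
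\]
Every $u\in C_c^\infty(\R)$ has an adapted family $\cI$ such that
\[
c_I:=|I|^{-\sigma}U_K(I)^\theta\prod_{i=1}^\kappa U_{k_i}(I)^{\frac{1-\theta}\kappa}
\quad\text{satisfies}\quad
\|(c_I)\|_{\ell^\tau}\lesssim\|D^mu\|_{L^r}^\theta\|v\|_{L^q}^{\frac{1-\theta}\kappa}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:part}(ii) to $D^Ku$, with $n=m-K$ and $s=r$. Scale one of the intervals to $I=[0,1]$, with $U_K(I)=1$. By \eqref{eq:jet}, $|D^eu|$ is comparable to $1$ on $I$ for some $K\le e<m$. Lemma \ref{lem:low} gives $U_e(I')\lesssim U_k(I')$ for $k\le K$. Together with the standard bound $U_l\lesssim U_k+U_e$ for $k\le l\le e$, this proves \eqref{eq:mono}, uniformly in $\epsilon$.

Thus $\|D^mu\|_{L^r(I)}=\epsilon\lesssim\epsilon U_{k_i}(I)$. We fix $\epsilon$ so small that Lemma \ref{lem:part}(i) applies to every $D^{k_i}u$. By Lemma \ref{lem:low}, $|v|\gtrsim|\pi|\prod_iU_{k_i}(I)$ on $I$, for a monic polynomial $\pi$ of degree at most $\kappa m$. Hence
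\[
c_I\lesssim\|D^mu\|_{L^r(I)}^\theta\|v\|_{L^q(I)}^{(1-\theta)/\kappa}.
\]
This bound is scale invariant, and we sum it using H\"older's inequality.
\end{proof}

For $\theta=\theta^*$, one has $\tau=p$ and $\sigma=j-1/p$.

\begin{lemma}\label{lem:sum}
Let $\beta\in[0,1]$, $\alpha>0$, and let $Z$ be a finite set. For non-overlapping intervals with $\delta_I:=\delta(I,Z)\le R$, the $\ell^{1/\beta}$ norm of $(|I|/\delta_I)^\beta\delta_I^\alpha$ is at most $C(\alpha,\#Z)R^\alpha$.
\end{lemma}

\begin{proof}
The intervals with $\rho/2<\delta_I\le\rho$ have total length at most $2\rho\,\#Z$, so they contribute $O(\rho^\alpha)$. Sum over $\rho=2^{-i}R$.
\end{proof}

\subsection{The case $K=j+1$}\label{sec:one}

We prove Theorem \ref{thm:main}(i) for $K=j+1$ and $\theta=\theta^*$. Set
\[
g:=D^ju,\qquad\Lambda:=\kappa(j-\bar k)\in\N,\qquad\Sigma:=\sum_{k_i\le j}(j-k_i)=\Lambda+b .
\]
If $\Sigma=1$, the orders are $(j-1,j,\dots,j,j+1)$, $\theta=0$ and $p=q\kappa$. The usual integration by parts concludes, even for $q=1$:
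\begin{equation}\label{eq:ibp}
\int|g|^p=-(p-1)\int D^{j-1}u\,|g|^{p-2}g'\le(p-1)\|v\|_{L^q}\|g\|_{L^p}^{p-\kappa}.
\end{equation}

\medskip\noindent\emph{Exponents.} Assume now that $\Sigma\ge2$, and set
\[
w:=\theta+(1-\theta)\frac b\kappa,\quad\beta:=1-\frac1{pw}\in[0,1),\quad\Gamma:=\frac{(1-\theta)\Sigma}{\kappa w},\quad\eta:=\Gamma-\frac1{pw}.
\]
Since $(1-\theta)\Lambda/\kappa=\theta(m-j)$, we have $\Gamma\ge1$, hence $\eta\ge\beta$. With $y:=\frac1{r(m-j)}\le\frac12$, condition \eqref{eq:side} reads $y+\frac1q<1$. Therefore
\[
\frac\kappa{(1-\theta)p}=\Lambda y+\frac1q<\max\Big\{1,\frac{\Lambda+1}2\Big\}\le\frac\Sigma2,
\]
which means that $\eta>\Gamma/2$.

\medskip\noindent\emph{Lower bounds on a level set.} Let $\cI$ be given by Lemma \ref{lem:disc} and $\lambda\in2^\Z$. Let $O$ be a component of $\{|g|>\lambda\}$ such that the convex hull $H$ of $O\cap\{|g|\ge2\lambda\}$ has length $\ell>0$. Extend $u|_O$ to $\hat u\in C^j(\R)$ by its Taylor polynomials of degree $j$ at the ends of $O$. Then $|D^j\hat u|\ge\lambda$ everywhere. If $I\in\cI$ meets $O$, then \eqref{eq:mono} gives $|I|^k\|D^k\hat u\|_{L^\infty(I)}\lesssim U_k(I)$ for $k\le j$.

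Apply Lemma \ref{lem:low}, on a large interval, to each $D^{k_i}\hat u$ with $k_i\le j$. This gives $j-k_i$ points $z$ such that $U_{k_i}(I)\gtrsim\lambda|I|^{k_i}\prod_z\delta(I,z)$ for all $I\in\cI$ meeting $O$. Let $Z$ be the list of all these $\Sigma$ points. By the definition of $c_I$,
\begin{equation}\label{eq:X}
|I|\,\|g'\|_{L^\infty(I)}\lesssim\lambda^{1-1/w}c_I^{1/w}X_I,\qquad X_I:=|I|^\eta\prod_{z\in Z}\delta(I,z)^{-\Gamma/\Sigma}.
\end{equation}

\medskip\noindent\emph{Choice of a side.} Let $z_0$ be the midpoint of $H$. By symmetry, assume that at least half of the points of $Z$ lie in $[z_0,\infty)$. Let $E$ be the part of $O$ to the left of $H$. For $I$ meeting $E$, put $R_I:=\delta(I,z_0)\ge\ell/2$ and $\delta_I:=\delta(I,Z\cup\{z_0\})\le R_I$. Since $\delta(I,z)\ge R_I$ for $z\ge z_0$,
\[
X_I\le(|I|/\delta_I)^\beta\,\delta_I^{\eta-\Gamma/2}R_I^{-\Gamma/2}.
\]
By Lemma \ref{lem:sum}, the intervals with $R/2<R_I\le R$ contribute $O(R^{\eta-\Gamma})$ to the $\ell^{1/\beta}$ norm of $(X_I)$. Summing over dyadic $R$, this norm is $O(\ell^{-1/(pw)})$.

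Now $\lambda\le\int_E|g'|$. So \eqref{eq:X}, H\"older's inequality and $pw\ge1$ yield
\[
\lambda^p\ell\lesssim\sum_{I\in\cI}\frac{|I\cap E|}{|I|}c_I^p .
\]
The sets $E$ lie in $\{\lambda<|g|<2\lambda\}$, so they are disjoint as $\lambda$ and $O$ vary. Thus $\|g\|_{L^p}^p\lesssim\sum_\lambda\lambda^p|\{|g|\ge2\lambda\}|\lesssim\sum_Ic_I^p$, and Lemma \ref{lem:disc} concludes.

\subsection{A discrete estimate for two orders}

In this subsection, we fix integers $1\le j<K$ and numbers $p\in(1,\infty)$, $\tau\in[p,\infty]$, $w\in(0,1)$. We set $N:=K-j$, $\sigma:=j-1/p$, and assume that
\begin{equation}\label{eq:hyp}
w\tau\ge1,\qquad\sigma+1/\tau\ge wK .
\end{equation}
For $1\le t\le N$, let $d(t)\le j$ be the least $d\in\N$ such that
\begin{equation}\label{eq:d}
w(K-t)+(1-w)d\ge\sigma,\quad\text{with strict inequality if } w\tau=1 .
\end{equation}
For $u\in C_c^\infty(\R)$, let $\cJ$ be the family given by Lemma \ref{lem:part}(ii) for $h=u$, $n=j$, $s=p$ and $\epsilon=\epsilon_0$. Thus
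\begin{equation}\label{eq:bal}
A_J:=\|D^ju\|_{L^p(J)}=\epsilon_0|J|^{-\sigma}U_0(J)\quad\text{for } J\in\cJ .
\end{equation}
Outside $\bigcup\cJ$, all derivatives of $u$ vanish almost everywhere. In particular, $\|(A_J)\|_{\ell^p}=\|D^ju\|_{L^p}$. Finally, let $c(I):=|I|^{-\sigma}U_K(I)^wU_0(I)^{1-w}$.

\begin{proposition}\label{prop:key}
If \eqref{eq:C} holds, then $\|(A_J)_{J\in\cJ}\|_{\ell^\tau}\lesssim\|(c(I))_{I\in\cI}\|_{\ell^\tau}$ for every $u\in C_c^\infty(\R)$ and every family $\cI$ adapted to $u$.
\end{proposition}

Assume \eqref{eq:C}. Applying it to long constant families shows that $d(t)\ge t$. Hence $N\le d(N)\le j$. Likewise, $d(t)>t$ if $N<j$. For $0\le e<j$, define
\[
T(e):=\max\Big\{\sum_it_i:\ 1\le t_i\le N,\ \sum_id(t_i)\le e\Big\},
\]
the empty family being allowed. Then $T$ is superadditive and $T(e)\le e$, with strict inequality if $N<j$ and $e\ge1$. Moreover $T(e)\le N$, because $\sum t_i>N$ implies $\sum d(t_i)>j$ by \eqref{eq:C}.

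Unless another degree is specified, a \emph{spline} is a piecewise polynomial of degree less than $K$ with isolated knots. A knot has multiplicity at most $t$ if the spline is $C^{K-1-t}$ near it.

\begin{lemma}\label{lem:loc}
Let $u_n\in C_c^\infty(\R)$ have adapted families $\cI_n$, with a uniform constant in \eqref{eq:mono}. Assume that $u_n\rightharpoonup u$ in $W^{j,p}$ on a neighborhood of $z$, and that the $\ell^\tau$ norm of the $c(I)$, over the $I\in\cI_n$ meeting this neighborhood, tends to $0$. Assume that $u$ vanishes at $z$ to exact order $d\in\{0,\dots,j-1\}$.

Then, near $z$, the convergence is strong in $W^{j,p}$, and $u$ is a spline whose only possible knot is $z$, with multiplicity at most $T(d)$.
\end{lemma}

\begin{proof}
Constants may depend on the sequence, but not on $n$. Put
\[
\gamma:=\frac{1-w}w,\qquad\beta:=1-\frac1{w\tau},\qquad\eta:=\frac\sigma w-K+1 .
\]
By \eqref{eq:hyp}, $0\le\beta\le\eta$. Condition \eqref{eq:d} for a pair $(e,t)$ reads $\gamma e\ge\eta+t-1$, strictly if $\beta=0$.

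Since $u_n\to u$ in $C^{j-1}$, we can fix $\rho\le1/8$ such that $|D^du_n|\gtrsim1$ on $[z-2\rho,z+2\rho]$ for large $n$. Lemma \ref{lem:low} gives points $z_1\le\dots\le z_d$, depending on $n$, with $|u_n(x)|\gtrsim\prod|x-z_i|$ there. They all tend to $z$, because $u=O(|x-z|^d)$. Let $W:=[z-\rho,z+\rho]$.

\medskip\noindent\emph{Choice of knots.} Let $t:=T(d)$, and let $y_1,\dots,y_t$ be the list in which $z_i$ appears $T(i)-T(i-1)$ times. By superadditivity, any $e$ consecutive points $z_i$ account for at least $T(e)$ entries. Set $\pi(y):=\prod_i(y-y_i)$ and
\[
\omega(y):=|\pi(y)|\ \text{ if } t<N,\qquad
\omega(y):=|\pi(y)|\Big(\max_i|y-y_i|\Big)^{\frac1p-1}\ \text{ if } t=N .
\]
We claim that
\begin{equation}\label{eq:weight}
\int_W\omega\,|D^Ku_n|\to0 .
\end{equation}

Let $I\in\cI_n$ meet $W$. If $|I|\ge\rho$, then \eqref{eq:mono} gives $\|D^Ku_n\|_{L^\infty(I)}\lesssim|I|^{\sigma-K}c(I)$, which tends to $0$. Otherwise,
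\[
\int_I\omega\,|D^Ku_n|\le c(I)^{1/w}X_I,\qquad X_I:=|I|^\eta U_0(I)^{-\gamma}\sup_I\omega .
\]
Arrange the $\delta(I,z_i)$ as $\delta_1\le\dots\le\delta_d$, breaking ties so that the first $e$ always come from consecutive points. Let $M_e\ge T(e)$ be the number of entries of the list due to these $e$ points. Put $\delta_0:=|I|$ and $\delta_{d+1}:=1$. We have $U_0(I)\gtrsim\delta_1\cdots\delta_d$, and $\omega$ is nondecreasing in each $|y-y_i|$. Hence
\[
X_I\lesssim\prod_{e=0}^d\Big(\frac{\delta_e}{\delta_{e+1}}\Big)^{E_e},\qquad
E_e:=\eta-\gamma e+M_e-\Big(1-\frac1p\Big)\mathbf 1_{M_e=N}.
\]
Here $E_0=\eta$. If $M_e=N$, then $E_e=\gamma(\sigma-e)>0$. If $M_e<N$, then $d(M_e+1)>e$ by the definition of $T(e)$. So $E_e\ge0$, strictly if $\beta>0$.

Thus $X_I\lesssim1$ if $\beta=0$, and $X_I\lesssim|I|^\beta$ if $d=0$. In the remaining case, $X_I\lesssim(|I|/\delta_1)^\beta\delta_1^\alpha$ for a fixed $\alpha>0$, and Lemma \ref{lem:sum} applies. So $(X_I)$ is always bounded in $\ell^{1/\beta}$, and H\"older's inequality proves \eqref{eq:weight}.

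\medskip\noindent\emph{Convergence.} Let $\phi_x(y):=(x-y)_+^{N-1}/(N-1)!$. On $W$, the function $D^ju_n(x)$ differs from $\int_W\phi_xD^Ku_n$ by a polynomial of degree less than $N$. For almost every $x$, Newton's interpolation formula reads
\[
\phi_x(y)=\sum_{i=1}^t\phi_x[y_1,\dots,y_i]\prod_{l<i}(y-y_l)+\pi(y)\,\phi_x[y_1,\dots,y_t,y].
\]
Divided differences of $\phi_x$ of order less than $N$ are uniformly bounded. One of order $N$ vanishes unless $x$ lies in the convex hull of its nodes. By the recursion formula, it is $O(1/\ell)$, where $\ell$ is the length of this hull. Hence the last term has norm $O(\omega(y))$ in $L^p(W,\mathrm dx)$.

By \eqref{eq:weight}, up to $o(1)$ in $L^p(W)$, $D^ju_n$ is therefore a linear combination of $1,\dots,x^{N-1}$ and of the functions $\phi_x[y_1,\dots,y_i]$ for $1\le i\le t$. These converge in $L^p(W)$ to nonzero multiples of $(x-z)_+^{N-i}$. The limit functions and the monomials are linearly independent, so the coefficients stay bounded. Both conclusions follow.
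\end{proof}

We need two known results.
\begin{itemize}
\item \emph{Shadrin's theorem} (\cite{Sha}; see \cite[Section 1]{PS} for the statement with multiple knots). The $L^2$-orthogonal projector onto the splines of degree less than $j$ on a compact interval, with any finite knot sequence, has $L^\infty$ operator norm at most $C(j)$. By duality and interpolation, the same bound holds in $L^p$.
\item \emph{The Budan--Fourier theorem.} For a nonzero polynomial $P$, the number of sign changes in $(P(x),P'(x),\dots)$, zeros omitted, is nonincreasing and right-continuous in $x$. It drops by at least $d$ at a zero of order $d$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:key}]
\emph{Refinement of $\cI$.} Suppose that $J\subset I'\subset I$ with $J\in\cJ$ and $I\in\cI$, and let $\xi:=|I'|/|I|$. By \eqref{eq:bal}, \eqref{eq:jet} and Taylor's formula at a point of $J$,
\[
U_0(I')\lesssim\xi^jU_j(I)\lesssim\xi^jU_0(I).
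\]
Also $U_K(I')\le\xi^jU_K(I)$, so $c(I')\lesssim\xi^{1/p}c(I)$.

We replace each $I$ containing a member of $\cJ$ by the members it contains. If $I$ has an end piece lying in another member, we attach this piece to the adjacent interval. The new family is adapted. Since $\tau\ge p$, the norm of $(c(I))$ grows by at most a constant factor. Each $I$ now meets at most five members of $\cJ$. Let $B_J$ be the $\ell^\tau$ norm of the $c(I)$ over the $I$ meeting $J$. It suffices to prove that $\|A\|_{\ell^\tau}\lesssim\|B\|_{\ell^\tau}$.

\medskip\noindent\emph{Choice of an interval.} If this fails, there exist $u_n$ with $n\|B\|_{\ell^\tau}<\|A\|_{\ell^\tau}<\infty$. For $J_0\in\cJ$, denote by $(J_l)_{l\in\Z}$ the consecutive intervals of its component. We can choose $J_0$ so that
\begin{equation}\label{eq:growth}
A_{J_l}+nB_{J_l}\lesssim(1+|l|)^2A_{J_0}\quad\text{for all } l\in\Z .
\end{equation}
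Indeed, for $\tau<\infty$, the sum over $J_0$ of $\sum_l(1+|l|)^{-2}(A_{J_l}^\tau+n^\tau B_{J_l}^\tau)$ is at most $C\sum A_{J_0}^\tau$. For $\tau=\infty$, take $A_{J_0}$ nearly maximal. Since $A$ and $B$ scale in the same way, we normalize $J_0=[0,1]$ and $A_{J_0}=1$.

\medskip\noindent\emph{Passage to the limit.} Write $J_l^n=[x_l^n,x_{l+1}^n]$. Along a subsequence, $x_l^n\to x_l\in[-\infty,\infty]$ for every $l$. Let $\Omega:=(\inf x_l,\sup x_l)$. By \eqref{eq:growth} and \eqref{eq:jet}, we can assume that $u_n\rightharpoonup u$ in $W^{j,p}_{\rm loc}(\Omega)$.

We claim that the jet $(u,\dots,D^{j-1}u)$ does not vanish in $\Omega$. Suppose that $x_l$ is finite and that the jet of $u_n$ at $x_l^n$ is bounded above and below, as is the case for $l=0$. By \eqref{eq:jet} and \eqref{eq:bal},
\[
\min\{1,|J_l^n|^{j-1}\}\lesssim|J_l^n|^\sigma A_{J_l^n}\lesssim\max\{1,|J_l^n|^{j-1}\}.
\]
Since $\sigma>j-1$, the length $|J_l^n|$ is bounded below. If it is also bounded above, \eqref{eq:jet} bounds the jet above and below on $J_l^n$, and we continue with $l+1$. Otherwise $A_{J_l^n}\to0$, so $u$ is a nonzero polynomial of degree less than $j$ on $[x_l,\infty)$. The same argument applies towards the left, and the claim follows.

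Lemma \ref{lem:loc} now applies at every point of $\Omega$. The convergence is locally strong, and $u$ is a spline on $\Omega$. Each knot is a zero of some order $d<j$, and has multiplicity at most $T(d)$. Write $J_l$ for the limit intervals and $A_l:=\|D^ju\|_{L^p(J_l)}$, with $A_l:=0$ beyond a half-line. Then \eqref{eq:bal} and \eqref{eq:jet} hold on each bounded $J_l$, and
\begin{equation}\label{eq:poly}
A_0=1,\qquad A_l\lesssim(1+|l|)^2 .
\end{equation}
We show that no such spline exists.

\medskip\noindent\emph{The case $N=j$.} Let $l\ge1$, suppose first that $J_{-l}$ and $J_l$ are bounded, and let $L:=[x_{-l},x_{l+1}]$. Let $\chi$ be smooth on $L$, equal to $1$ near both ends and to $0$ outside $J_{-l}\cup J_l$, with $|D^i\chi|\lesssim|J_{\pm l}|^{-i}$ on $J_{\pm l}$. By \eqref{eq:jet} and \eqref{eq:bal},
\[
\|D^j(\chi u)\|_{L^p(L)}\lesssim A_{-l}+A_l .
\]
Let $\mathcal S$ be the space of splines of degree less than $j$ on $L$ with a knot of multiplicity at most $d$ at each interior zero of $u$ of order $d$. Since $T(d)\le d$, we have $D^ju\in\mathcal S$. The function $(1-\chi)u$ vanishes near the ends of $L$, and to order $d$ at these knots. Integrating by parts $j$ times shows that $D^j((1-\chi)u)$ is orthogonal to $\mathcal S$.

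So $D^ju$ is the orthogonal projection of $D^j(\chi u)$ onto $\mathcal S$. Shadrin's theorem gives
\[
s_l:=\sum_{|i|\le l}A_i^p\le C(A_{-l}^p+A_l^p)=C(s_l-s_{l-1}),
\]
with $C$ independent of $l$. If one of $J_1,\dots,J_l$ is a half-line, use $[R,2R]$ in place of $J_l$. It contributes $O(R^{j-1-\sigma})$, so the same inequality follows as $R\to\infty$. The left side is treated likewise. As in the usual hole-filling argument, $s_l$ grows exponentially, contradicting \eqref{eq:poly}.

\medskip\noindent\emph{The case $N<j$.} Let $V(x)$ count the sign changes in $(u,\dots,D^{K-1}u)(x)$. At a knot of multiplicity $t$, only the last $t$ entries can jump, which creates at most $t$ sign changes. So, at a zero $z$ of order $d$ and multiplicity $t\le T(d)<d$,
\begin{equation}\label{eq:BF}
V(z+)\le V(z-)-(d-t).
\end{equation}
Elsewhere $V$ is nonincreasing. Hence $u$ has finitely many zeros, and it is a polynomial near each end of $\Omega$.

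At a finite end, the $J_l$ shrink to that end, and $U_0(J_l)=O(|J_l|^j)$ by \eqref{eq:bal}. By \eqref{eq:jet}, $u$ vanishes there to order at least $j$. We extend $u$ by zero, which creates a knot of multiplicity at most $N$.

At an infinite end, say $+\infty$, the degree $e$ of the polynomial is less than $j$. Otherwise all $J_l$ with $l\ge0$ would be bounded, and \eqref{eq:bal} would give $x_{l+1}^e\le C|J_l|^jx_{l+1}^{e-j}$ for large $l$. Then $x_l$, $|J_l|$ and $A_l$ would grow exponentially, contradicting \eqref{eq:poly}.

So $u$ is now a spline on $\R$, and $D^ju\ne0$ has compact support. Let $z_1<\dots<z_s$ be its knots, with $s\ge2$, and let $t_i\in\{1,\dots,N\}$ be their multiplicities. Let $d_i$ be the order of the zero $z_i$ if $z_i\in\Omega$, and $d_i:=j$ otherwise. The distribution $D^Ku$ is a nonzero combination of derivatives of order less than $t_i$ of Dirac masses at the $z_i$. It annihilates polynomials of degree less than $N$. By Hermite interpolation, $\sum t_i>N$.

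At $z_1$, the derivatives of order less than $d_1$ vanish, as do those of orders $j,\dots,K-1-t_1$. At most $j-d_1+t_1$ entries remain, so $V(z_1+)\le j-d_1+t_1-1$. Just before $z_s$, the derivatives of orders $0,\dots,d_s$ alternate in sign, and so do those of orders $j,\dots,K-t_s$. Thus $V(z_s-)\ge d_s+N-t_s$. With \eqref{eq:BF}, we obtain
\[
\sum_{i=1}^s(d_i-t_i)\le j-N-1 .
\]
For each $i$, there is a family in $\{1,\dots,N\}$ whose sum is at least $t_i$ and whose values under $d(\cdot)$ sum to at most $d_i$. For $z_i\in\Omega$, this is because $t_i\le T(d_i)$. Otherwise, take the single element $N$. The union of these families violates \eqref{eq:C}.
\end{proof}

\subsection{Conclusion of the proofs}

Condition \eqref{eq:C} holds as soon as
\begin{equation}\label{eq:suff}
N\le j\quad\text{and}\quad d(t)>\frac{tj}{N+1}\ \text{ for } 1\le t\le N .
\end{equation}
Indeed, for $N=j$ this gives $d(t)\ge t$. For $N<j$, it gives $\sum(d(t_i)-t_i)>j-N-1$ whenever $\sum t_i>N$.

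\paragraph{Proof of Theorem \ref{thm:main}(i) for two orders.}
Take $k_1=0$, $\theta=\theta^*$, $\tau=p$ and $w:=\theta+(1-\theta)b/\kappa$. Then $1/p\le w<1$ and $j=\theta m+(1-\theta)\bar k\ge wK$, so \eqref{eq:hyp} holds. Moreover $c(I)=c_I$. By Lemma \ref{lem:disc} and Proposition \ref{prop:key}, it remains to check \eqref{eq:suff}.

Let $\Lambda:=\kappa(j-\bar k)=aj-bN\in\N$ and $\psi(t):=(m-K+t-\frac1r)/(m-j)$. Condition \eqref{eq:d} gives
\[
a\,d(t)-bt\ge\Lambda\psi(t)-1/q .
\]
If $\Lambda=0$, the left-hand side is an integer larger than $-1$, so $d(t)\ge tj/N$. Let $\Lambda\ge1$. By \eqref{eq:side}, $\psi(t)>1/q$. Since $\psi$ is affine with $\psi(0)\ge0$ and $\psi(N+1)\ge1$, we also have $\psi(t)\ge t/(N+1)$. Hence
\[
a\,d(t)>bt+(\Lambda-1)\psi(t)\ge bt+\frac{(\Lambda-b)t}{N+1}=\frac{atj}{N+1}.
\]

\paragraph{Proof of Proposition \ref{prop:any}.}
Take $\theta=\theta^*$, $\tau=p$ and $w:=1-(1-\theta)i/\kappa$. Since $k_i<j<K$, we have $i<\kappa$, so $w\ge1/p$. By \eqref{eq:mono},
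\[
c_I\gtrsim|I|^{-\sigma}U_K(I)^wU_{k_i}(I)^{1-w}.
\]
So it suffices to apply Proposition \ref{prop:key} to $D^{k_i}u$, subtracting $k_i$ from $j$, $K$ and $\sigma$. After this shift, \eqref{eq:any} reads $N\le j$ and $\sigma\ge wK$, which gives \eqref{eq:hyp}.

The affine function $\sigma-w(K-t)$ is nonnegative at $t=0$. At $t=N+1$, it equals $(1-w)j+w-1/p$. Either $w>1/p$ or \eqref{eq:d} is strict, and \eqref{eq:suff} follows in both cases. For the last assertion, $i=\lceil\kappa/2\rceil$ gives $\tilde k\le(k_i+K)/2\le j-\frac12$.

\paragraph{Proof of Corollary \ref{cor:dim}.}
Apply \eqref{eq:main} with $(p^*,\theta^*)$ on each line of direction $e$, and integrate over these lines. Since $\frac1{p^*}=\frac{\theta^*}r+\frac{1-\theta^*}{q\kappa}$, H\"older's inequality gives the required bound for $\partial_e^ju$. Finitely many operators $\partial_e^j$ span all derivatives of order $j$, which settles $\theta=\theta^*$. The other values follow from \eqref{eq:GN}, which holds on $\R^n$ for $p<\infty$ \cite{Nir}.

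\section{Counterexamples built from splines}\label{sec:neg}

We extend constructions of \cite[Lemma 5.3]{Mar}, where a truncated parabola and a logarithmic cut-off are used. See also the tent function in \cite{Cas}.

\subsection{Smoothing the knots}

Let $k_1=0$, $1\le j<K$ and $N:=K-j$. Let $S\in C^{j-1}(\R)$ be a spline with finitely many knots, such that $D^jS\ne0$ has compact support. Consider a knot $z$ of multiplicity at most $t\le N$. For $k\ge K-t$, set $o_k:=K-t-k$. For $k<K-t$, choose $0\le o_k\le K-t-k$ such that $D^kS=O(|x-z|^{o_k})$. We call $E:=\sum_io_{k_i}$ an \emph{index} of the knot.

Near $z=0$, write $S=P+R\mathbf 1_{x>0}$, where $P$ and $R=O(x^{K-t})$ are polynomials. Fix a smooth $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. We replace $\mathbf 1_{x>0}$ in one of two ways. In both, $v$ vanishes near the knot outside the transition interval, and the bounds follow from Leibniz' rule.
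\begin{itemize}
\item With $\chi(x/\varepsilon)$, the knot contributes $O(\varepsilon^{E+1/q})$ to $\|v\|_{L^q}$. For $m>K$, it contributes $O(\varepsilon^{K-t-m+1/r})$ to $\|D^mu\|_{L^r}$.
\item With $\chi(3+n^{-1}\log x)$, every term of $D^Ku$ contains a derivative of the cut-off. So $|v|\lesssim n^{-b}x^E$ on $[e^{-2n},e^{-n}]$.
\end{itemize}
If $S$ is not compactly supported, we also cut it off at a large scale $L$. This contributes $O(L^{j-1-\bar k+1/(q\kappa)})$ to $\|v\|_{L^q}^{1/\kappa}$ and $O(L^{j-1-m+1/r})$ to $\|D^mu\|_{L^r}$.

The resulting test functions agree with $S$ on a fixed interval where $D^jS\ne0$. Letting $n,L\to\infty$ in the second construction gives the following.

\begin{lemma}\label{lem:neg}
Assume that $j-1<\bar k-\frac1{q\kappa}$ and $\bar k\le j$. If every knot of $S$ has an index $E\ge-1/q$, with strict inequality when $qb=1$, then \eqref{eq:coer} fails. In particular, nonnegative indices suffice.
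\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}(ii) and Remark \ref{rk:sharp}}

We take $k_1=0$ and use the first construction. If $K>2j$, let $S:=x^j(1-x)^j\mathbf 1_{[0,1]}$. Both knots have $t=N$ and $o_k=j-k$, hence index $\kappa(j-\bar k)$. By \eqref{eq:adm}, the right-hand side of \eqref{eq:main} is $O(\varepsilon^{1/p})$, while the left-hand side is bounded below. This proves Theorem \ref{thm:main}(ii).

For Remark \ref{rk:sharp}, we have $K=2j-1$. Let $D^jS$ be a B-spline of degree $N-1$ with $N+1=j$ simple knots. Choose the integration constants so that $S$ vanishes at these knots. Each knot then has index $0$, and the cut-off at infinity is negligible because $q>1$. Since $1-\theta^*=2(m-j)\theta^*$, the right-hand side of \eqref{eq:main} is $O(\varepsilon^{\theta^*\mu})$, where
\[
\mu:=\frac{m-j}q-\Big(m-K+1-\frac1r\Big)>0 .
\]

\section{Proof of Theorem \ref{thm:coer}}

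\subsection{The case $\sigma\in\N$}

Here either $q=\infty$ and $\bar k=\sigma$, or $q=1$ and $\bar k=\sigma+1/\kappa$. Let $\phi\in C_c^\infty((-2,2))$ be equal to $1$ on $[-1,1]$, and let $u(x):=x^\sigma\phi(n^{-1}\log x)\mathbf 1_{x>0}$. Since $K>\sigma$, we have $|v|\lesssim n^{-1}x^{-1/q}$, with support in $[e^{-2n},e^{2n}]$. Moreover, $D^\sigma u\to\sigma!\,\mathbf 1_{x>0}$ pointwise.

If $q=\infty$, then $\|v\|_{L^\infty}\to0$, so \eqref{eq:coer} fails. If $q=1$, then $\|v\|_{L^1}$ stays bounded, while the $\dot W^{1/\kappa,\kappa}$ semi-norm of $D^\sigma u$ tends to infinity by Fatou's lemma.

From now on $\sigma\notin\N$, so that $j-1<\sigma<j$. We define $p\in(1,\infty)$ by $\sigma=j-1/p$, and set $\tau:=q\kappa\ge p$.

\subsection{Products with two orders}

With $w:=b/\kappa$, assumption \eqref{eq:hyp} holds. Condition \eqref{eq:d} reads $ad\ge bt-1/q$, strictly if $qb=1$. It therefore defines the map $d$ of Theorem \ref{thm:coer}(i).

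\paragraph{Necessity.}
Let $(t_i)$ violate \eqref{eq:C}, and fix distinct points $z_i$. Consider the splines with knots of multiplicity at most $t_i$ at $z_i$ and compactly supported $j$-th derivative. They form a space of dimension at least $j+\sum t_i-N$, which exceeds both $j$ and $\sum d(t_i)$.

This space contains an $S$ with $D^jS\ne0$ that vanishes to order $d(t_i)$ at each $z_i$. Indeed, if $\sum d(t_i)\ge j$, any nonzero solution of these linear conditions will do. Otherwise, take any element with $D^jS\ne0$ and subtract a Hermite interpolant. The knots have indices $a\,d(t_i)-bt_i$, so Lemma \ref{lem:neg} applies.

\paragraph{Sufficiency.}
Assume \eqref{eq:C}, and define $\cJ$ and $A_J$ as in \eqref{eq:bal}. We first show that
\begin{equation}\label{eq:Av}
\|(A_J)\|_{\ell^\tau}\lesssim\|v\|_{L^q}^{1/\kappa}.
\end{equation}
For $N\ge1$, this follows from Proposition \ref{prop:key} and Lemma \ref{lem:disc}, with $\theta=0$ and $m=K+1$.

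For $N=0$, scale to $J=[0,1]$ and $U_0(J)=1$. By \eqref{eq:jet} and Lemma \ref{lem:low}, $|u|$ is bounded below by a multiple of a product of at most $K-1<\sigma$ factors $|x-z_i|$. So $\int_J|u|^{-1/\sigma}\lesssim1$. Since $|D^Ku|=|v|^{1/b}|u|^{-a/b}$ and $\frac1p=\frac1{bq}+\frac{a\sigma}b$, H\"older's inequality gives $\|v\|_{L^q(J)}\gtrsim1$. Scaling back, $A_J\lesssim\|v\|_{L^q(J)}^{1/\kappa}$, and \eqref{eq:Av} follows.

If $\bar k=j$, then $\tau=p$ and \eqref{eq:Av} is \eqref{eq:coer}. Otherwise $\tau>p$. Let $h:=D^{j-1}u$, $\alpha:=1-1/p$ and $s:=\alpha+1/\tau=\bar k-j+1$. We must show that $\|h\|_{\dot W^{s,\tau}}\lesssim\|(A_J)\|_{\ell^\tau}$.

The function $h$ vanishes outside $\bigcup\cJ$, and $\|h\|_{L^\infty(J)}\lesssim|J|^\alpha A_J$ by \eqref{eq:jet}. Let $h_J$ be the continuous extension of $h|_J$ by constants. The Sobolev embedding $\dot W^{1,p}\subset\dot W^{s,\tau}$ gives $\|h_J\|_{\dot W^{s,\tau}}\lesssim A_J$.

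For $x<y$, the increment $|h(x)-h(y)|$ is bounded by at most two terms $|h_J(x)-h_J(y)|$ and two terms $\|h\|_{L^\infty(J)}$ with $J\subset[x,y]$. Indeed, if $[x,y]$ contains no member of $\cJ$, it lies in two consecutive members or misses $\bigcup\cJ$. Otherwise, either $h(x)=0$, or we compare $h(x)$ with the value of $h$ at the left end of the first member contained in $[x,y]$. We do the same for $y$. Finally,
\[
\iint_{[x,y]\supset J}\frac{\dd x\dd y}{|x-y|^{1+s\tau}}\lesssim|J|^{-\alpha\tau}.
\]
Summing over $J$ concludes for $\tau<\infty$. For $\tau=\infty$, use $|J|\le y-x$ instead.

\subsection{Products with distinct orders}

The products $uu'$ and $uD^{2n}u$ are covered by part (i), and $uu'u''$ by \eqref{eq:ibp}. Consider any other product with distinct orders. Then $\bar k\le K-1$, so $N\ge1$. A simple knot has a nonnegative index as soon as $D^kS$ vanishes there for some order $k\le K-2$ of the product. We apply Lemma \ref{lem:neg} in each case.
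\begin{itemize}
\item If $N>j$, take $S=x^j(1-x)^j\mathbf 1_{[0,1]}$, whose knots have index $\kappa(j-\bar k)\ge0$.
\item If $N<j$, let $D^jS$ be a B-spline with $N+1\le j$ simple knots, and let $S$ vanish at all of them.
\item If $N=j$, the product contains an order $k$ with $0<k\le K-2$. Otherwise its orders would be $(0,2j-1,2j)$, and $\bar k\le j$ would force $j=1$. Let $D^jS$ be a B-spline with $j+1$ simple knots, and let $S$ vanish at $j$ of them. We need $D^kS$ to vanish at the remaining one. For $k\ge j$, this is automatic if the remaining knot is the leftmost.
\end{itemize}

It remains to treat $N=j$ and $0<k<j$. For $0\le y\le x_2\le\dots\le x_j=1$, let $D^jS$ be the B-spline of integral one with knots $0,y,x_2,\dots,x_j$. Let $S$ vanish at $0,x_2,\dots,x_j$, counting multiplicities. Then $S\in C^{j-1}([0,1])$ depends continuously on the knots, and $D^{j-1}S$ is strictly increasing on $[0,1]$.

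First take $x_2=\dots=x_j=1$. By Rolle's theorem, $D^kS$ has a zero $\xi(y)\in(0,1)$. It is the only zero in $[0,1)$ and $D^kS$ changes sign there, since otherwise Rolle's theorem would give two zeros of $D^{j-1}S$. Hence $\xi$ is continuous on $[0,1]$, and the sign of $D^kS(0)$ does not depend on $y$.

We have $y<\xi(y)$ near $0$ and $y>\xi(y)$ near $1$. So $D^kS(y)$ takes opposite signs for two values of $y$ in $(0,1)$. This persists for distinct $x_2<\dots<x_j=1$ close to $1$. The intermediate value theorem then gives $y\in(0,x_2)$ with $D^kS(y)=0$. This completes the proof of Theorem \ref{thm:coer}.

\section{Related open problems}

\subsection{Other products}

Theorem \ref{thm:coer} decides \eqref{eq:coer} for every product with $\kappa\le3$. We do not have a full classification when the orders take at least three values and one of them is repeated. For such products, Theorem \ref{thm:main}, Proposition \ref{prop:any} and Lemma \ref{lem:neg} give partial answers.

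\subsection{About the restriction on the exponents}

By Remark \ref{rk:sharp}, condition \eqref{eq:side} cannot be weakened for all products with two orders at once, except possibly by allowing equality. It is not needed for every product, as $uD^{2n}u$ shows. The exact range of \eqref{eq:main} for each individual product remains open when \eqref{eq:side} fails.

\end{document}
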